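\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\begin{document}

\title{Quantum key distribution with coherent comb lines: a rate limit below the repeaterless bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A soliton microcomb supplies hundreds of laser lines for quantum key distribution (QKD). The best general limit on the key that each line can carry has been the repeaterless capacity $-\ln(1-\eta)$ per mode, where $\eta$ is the transmittance. Here we prove that coherent states cannot reach this capacity at any loss. The proof allows any modulation across the lines, unlimited power, unlimited public discussion and an arbitrary quantum receiver, and it gives a strong converse. At high loss the shortfall is at least a fraction $(1-o(1))/(4\ln^2\eta)$ of the capacity. At low loss our limit determines the optimal rate: it equals $\ln[\eta/(1-\eta)]$ to all orders in $1-\eta$. Nonclassical light is therefore necessary for optimal QKD over a pure-loss link of any length.
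\end{abstract}

\maketitle

\section{Introduction}

Quantum key distribution (QKD) lets two distant users create a key whose secrecy follows from physical law. Its usefulness depends largely on the secret key rate (SKR). At 10 km, decoy-state systems have exceeded 100 Mbps \cite{Li} and continuous-variable systems have reached the Gbps range \cite{Ng,HWang}. Wavelength multiplexing raises the rate further. Wang \emph{et al.} \cite{Wang} used an on-chip dissipative Kerr soliton (DKS) as a multiwavelength source, obtained about 200 kbps on one line over 25 km, and operated two lines together. They projected Gbps rates for the full comb and noted that the coherence between its lines was still unused. Two DKS combs have since delivered 1.57 Mbps over 201 km by twin-field QKD on 16 lines \cite{Dong}.

All these transmitters are designed to emit coherent states, so their potential is set by the largest SKR that coherent states allow. For unrestricted sources, after the rate--loss bound of Ref.~\cite{TGW}, the capacity of the pure-loss channel was found to be \cite{PLOB}
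\begin{equation}
C(\eta)=-\ln(1-\eta)
\end{equation}
nats per mode. This is the PLOB bound. Its strong converse \cite{WTB} and its energy-constrained form \cite{Pir26,Falco} are also known. Smaller limits for laser light have been derived under further restrictions, such as direct detection \cite{Kochman} or the BB84 protocol, where single photons have recently surpassed the laser limit \cite{Zhang}. These limits leave room for a better receiver or a joint use of many lines. To our knowledge, no bound below $C(\eta)$ was known for coherent states of unrestricted energy and general protocols.

In this work, we prove such a bound for every $0<\eta<1$. It covers the system of Ref.~\cite{Wang} and every extension of it that transmits coherent states, including those that exploit the mutual coherence of the lines. The work is theoretical. It lowers the upper limit on the SKR and closes the gap to the achievable rate at low loss, but it does not propose a faster protocol.

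\section{Concept and key rate limit}

\noindent\textbf{Concept.}
We count each combination of comb line, time bin and polarization as one mode. Alice sends $n$ modes through a pure-loss channel of transmittance $\eta$, and we write
\begin{equation}
\tau=\eta/(1-\eta).
\end{equation}
She holds a private random variable $X$ and prepares every mode in a coherent state. Her amplitudes, her public messages and her final key $K_A$ are arbitrary functions of $X$ and of the earlier public messages. Decoy intensities, random phases, classical source noise and classical correlations between lines are all included in $X$.

Bob may store the received modes and apply any quantum operations to them before he outputs his key $K_B$. The two may talk before, between and after the transmissions. Their transcript $c$ takes countably many values. Eve keeps $c$ and all the lost light.

Suppose that each key has $M$ values. The protocol has error $\varepsilon$ if the state of the keys and Eve is within trace distance $\varepsilon$ of an ideal state, in which $K_A=K_B$ is uniform and independent of Eve. Let $K(\eta)$ be the supremum of the rates $n^{-1}\ln M$ achievable with $n\to\infty$ and $\varepsilon\to0$. Since Eve is passive here, an upper bound on $K(\eta)$ also holds when security against general attacks is required.

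Gaussian modulation achieves $C/\eta-1$ with heterodyne detection and reverse reconciliation \cite{Weedbrook,PLOB}. For $\tau>1$ it achieves $\ln\tau$ with a joint receiver and direct reconciliation \cite{Devetak,Guha}. Thus
\begin{equation}
\max\{C/\eta-1,\ \ln\tau\}\le K(\eta)\le C(\eta).
\label{known}
\end{equation}

\noindent\textbf{Key rate limit.}
Our main result lowers the right side of Eq.~(\ref{known}).

\begin{theorem}
For every $0<\eta<1$ there is a number $R(\eta)$ such that all protocols with a fixed error $\varepsilon<1$ satisfy
\begin{equation}
\ln M\le nR(\eta)+O(\ln n),
\end{equation}
where the implied constant depends only on $\eta$ and $\varepsilon$. In particular $K(\eta)\le R(\eta)$. This number obeys the following bounds.

(i) There is an absolute constant $a>0$ such that, for all $\eta$,
\begin{equation}
R(\eta)\le C(\eta)-a\,\frac{\eta(1-\eta)}{\ln^2(2/\eta)}.
\label{all}
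\end{equation}

(ii) As $\eta\to0$, with $L=\ln(1/\eta)$,
\begin{equation}
R(\eta)\le C(\eta)-\frac{\eta}{4L^2}+O\Big(\frac{\eta}{L^3}\Big).
\label{high}
\end{equation}

(iii) For $\tau\ge8$,
\begin{equation}
R(\eta)\le\ln\tau+3\exp\Big(-\sqrt{\lfloor\tau/8\rfloor\ln2}\Big).
\label{low}
\end{equation}
\end{theorem}

Equations (\ref{known}) and (\ref{low}) show that $K(\eta)-\ln\tau$ vanishes faster than every power of $1-\eta$ as $\eta\to1$. The PLOB bound leaves a gap of first order, since $C-\ln\tau=-\ln\eta$.

The usual bound by the conditional mutual information $I(X;B|E)$ \cite{Christandl} cannot give Theorem 1, because that quantity tends to $C(\eta)$ for wide Gaussian modulation. We construct a test for Eve instead.

\section{Eavesdropping on coherent comb lines}

When Eve holds the coherent state $\ket\alpha$, Bob holds $\ket{\sqrt\tau\alpha}$. Eve can therefore make a noisy copy of Bob's light. We first show that one inequality for such copies limits the key of every protocol. We then derive this inequality by complex analysis.

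\noindent\textbf{Noisy copies.}
We use the Bargmann representation \cite{Bargmann}. A vector of $n$ modes is an entire function $f$ on $\mathbb C^n$ with
\begin{equation}
\|f\|^2=\int|f|^2d\gamma<\infty,\qquad
d\gamma=\pi^{-n}e^{-|z|^2}d^{2n}z .
\end{equation}
Inner products are antilinear in the first argument, and $f(0)$ is the vacuum amplitude. We write $\alpha\cdot z=\sum_i\alpha_iz_i$. The functions $e_\alpha(z)=e^{\alpha\cdot z}$ are the unnormalized coherent states. They span a dense subspace and satisfy $\langle e_\alpha,f\rangle=f(\bar\alpha)$.

Substituting a linear map of norm at most one into the argument of a function does not increase its norm, because the substitution acts on each photon-number sector as a tensor power of a contraction. We call this the contraction property.

For $0<u\le\min\{1,1/\tau\}$ put
\begin{equation}
g=\sqrt\tau\,u,\qquad p=1-u,\qquad q=1-\tau u,
\end{equation}
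and define a map from $n$ modes to $3n$ modes by
\begin{equation}
(V_ue_\alpha)(z,x,y)=u^{n/2}
e^{g\alpha\cdot z+\sqrt p\,z\cdot x+\sqrt q\,\alpha\cdot y}.
\label{V}
\end{equation}
Gaussian integration and $q+g^2/u=1$ show that $V_u$ preserves inner products, so it extends to an isometry. Tracing out $x$ and $y$ gives the phase-insensitive Gaussian channel $\Lambda_u$. This channel maps $\ket\alpha$ to a thermal state with $1/u-1$ photons per mode, displaced by $\sqrt\tau\alpha$. It converts any input displacement $\alpha$ into the output displacement $\sqrt\tau\alpha$. Set
\begin{equation}
T_u(f,\psi)=\bra f\Lambda_u(\ket\psi\bra\psi)\ket f .
\end{equation}
From Eq.~(\ref{V}),
\begin{equation}
T_u(e_\beta,e_\alpha)=u^ne^{|\alpha|^2+|\beta|^2-u|\beta-\sqrt\tau\alpha|^2}.
\label{Tcoh}
\end{equation}

We call $R\ge0$ \emph{admissible} if there are an exponent $\nu\ge1$ and a probability measure $\mu$ on the values of $u$ such that
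\begin{equation}
|f(0)|^2|\psi(0)|^{2\nu}\le e^{nR}\int T_u(f,\psi)\,d\mu(u)
\label{adm}
\end{equation}
for all $n$, all $f$ and all unit vectors $\psi$.

\noindent\textbf{Eve's test.}
Every admissible number bounds the SKR.

\begin{lemma}
Let $R$ be admissible with exponent $\nu$. Put $\delta=(1-\varepsilon)/15$ and $D=\lceil\log_2(2e^{nR}\delta^{-\nu-3})\rceil$. Every protocol with error $\varepsilon<1$ satisfies
\begin{equation}
\ln M\le nR+\ln(4D)+(\nu+5)\ln(1/\delta).
\label{finite}
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda=\int\Lambda_ud\mu(u)$, with adjoint $\Lambda^*$. Braces will denote spectral projectors.

\emph{Step 1: a spectral estimate.}
Write $\beta=\sqrt\tau\alpha$. Displace $\psi$ and $f$ in Eq.~(\ref{adm}), and sum over a rank-one decomposition of a bounded operator $\Pi\ge0$. This gives, for unit $\psi$,
\begin{equation}
\bra\psi\Lambda^*(\Pi)\ket\psi\ge
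e^{-nR}|\langle\alpha|\psi\rangle|^{2\nu}\bra\beta\Pi\ket\beta .
\end{equation}
Take for $\psi$ the normalized vector $\{\Lambda^*(\Pi)\le t\}\ket\alpha$, if it is nonzero. The left side is then at most $t$. Hence
\begin{equation}
\bra\alpha\{\Lambda^*(\Pi)\le t\}\ket\alpha\le\delta
\label{spec}
\end{equation}
whenever $0<t\le\delta^\nu e^{-nR}\bra\beta\Pi\ket\beta$.

\emph{Step 2: the protocol.}
Fix a transcript $c$ and a value $k$ of $K_B$. Composing Bob's operations with these outcomes gives an operator $0\le\Pi_{c,k}\le I$ on his $n$ input modes, which does not depend on $X$. Given $X$ and $c$, all amplitudes are fixed. Eve then holds a coherent state $\ket\alpha$, with $\alpha=\alpha(X,c)$, whatever Bob's key is.

Call $c$ consistent with $X$ if Alice's messages in $c$ are those that $X$ prescribes. For consistent $c$, the probabilities of $(c,k)$ and of $c$ given $X$ are
\begin{equation}
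b_k=\bra\beta\Pi_{c,k}\ket\beta,\qquad b=\sum\nolimits_kb_k .
\end{equation}
Put $W_{c,k}=\Lambda^*(\Pi_{c,k})$ and $W_c=\sum_kW_{c,k}$. For each $X$,
\begin{equation}
\sum_{c\ \mathrm{consistent}}\bra\alpha W_c\ket\alpha\le1 .
\label{norm}
\end{equation}
Indeed, the terms are the transcript probabilities when $u$ is drawn from $\mu$ and the same protocol is run with each of Bob's inputs replaced by its noisy copy.

The event $\bra\alpha W_c\ket\alpha>b/\delta$ has probability at most $\delta$ by Eq.~(\ref{norm}). Since $K_A$ is a function of $(X,c)$, the event that $K_A=K_B$ and $b_{K_A}<\delta b$ also has probability at most $\delta$. Outside these two events, agreement on a key $k$ implies
\begin{equation}
\bra\alpha W_c\ket\alpha\le b/\delta,\qquad b_k\ge\delta b>0 .
\label{good}
\end{equation}

\emph{Step 3: the test on an ideal state.}
Eve does not know $b$, so the test sums over all scales. For fixed $c$ and $j\in\mathbb Z$ define
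\begin{align}
P_j&=\{2^{j-D}<W_c\le2^j\},\nonumber\\
Q_{jk}&=\{W_{c,k}>2^{j-D}\},\\
S_k&=\sum\nolimits_jP_jQ_{jk}P_j,\qquad G_k=\{S_k\le\delta\}.\nonumber
\end{align}
These operators do not depend on $X$. The test is passed if $K_A=K_B=k$ for some $k$ and Eve's modes are found in the range of $G_k$.

We have $Q_{jk}\le2^{D-j}W_{c,k}$ and $\sum_jP_j\le DI$. Therefore
\begin{equation}
\sum_kS_k\le\sum_j2^{D-j}P_jW_cP_j\le D2^DI .
\end{equation}
As $I-G_k\le S_k/\delta$, an ideal state fails the test with probability at most $D2^D/(\delta M)$.

\emph{Step 4: the test on the real state.}
Assume Eq.~(\ref{good}) and choose $j$ with $2^{j-1}<b/\delta^2\le2^j$. Markov's inequality gives $\bra\alpha\{W_c>2^j\}\ket\alpha\le\delta$. The definition of $D$ gives $2^{j-D}\le\delta^\nu e^{-nR}b_k$. Thus Eq.~(\ref{spec}) applies with $t=2^{j-D}$ to both $W_{c,k}$ and $W_c$. It follows that
\begin{equation}
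\|(I-P_jQ_{jk})\ket\alpha\|\le\sqrt{2\delta}+\sqrt\delta .
\end{equation}
Also $\|G_kP_jQ_{jk}\|^2\le\|G_kS_kG_k\|\le\delta$. Together these give
\begin{equation}
\|G_k\ket\alpha\|^2\le(2+\sqrt2)^2\delta<12\delta .
\end{equation}
Including the two excluded events, the real state passes with probability at most $14\delta$. Hence $\varepsilon\ge1-14\delta-D2^D/(\delta M)$, that is, $M\le D2^D/\delta^2$. This implies Eq.~(\ref{finite}).
\end{proof}

\noindent\textbf{Two estimates for one overlap.}
Fix $f$ and a unit vector $\psi$, and abbreviate $T_u=T_u(f,\psi)$. For complex $r,s$ with $|r|^2+|s|^2\le1$, define
\begin{equation}
F_{r,s}(z)=f(rz)\psi(sz),\qquad
\Phi(r,s)=\langle\psi,F_{r,s}\rangle .
\end{equation}
By the contraction property, $\Phi$ is a uniform limit of polynomials on this closed ball. Moreover $|\Phi(0,0)|^2=|f(0)|^2|\psi(0)|^4$, which is the left side of Eq.~(\ref{adm}) for $\nu=2$. We also use the coordinates
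\begin{equation}
A=\sqrt\eta\,r+\sqrt{1-\eta}\,s,\quad
B=\sqrt{1-\eta}\,r-\sqrt\eta\,s .
\end{equation}
This orthogonal transformation is its own inverse.

The first estimate uses $u\le1-\eta$. These are the copies that Eve could make by heterodyne detection.

\begin{lemma}
Let $0\le\lambda<1$, $|A|\le1$ and $|B|^2\le\lambda(1-|A|^2)$. For $u=(1-\eta)(1-\lambda)$,
\begin{equation}
|\Phi(r,s)|^2\le\|F_{r,s}\|^2\le u^{-n}T_u .
\end{equation}
\end{lemma}

\begin{proof}
Interfere $f$ and $\psi$ on a beam splitter to obtain
\begin{equation*}
\Psi(x,y)=f(\sqrt\eta\,x+\sqrt{1-\eta}\,y)\,
\psi(\sqrt{1-\eta}\,x-\sqrt\eta\,y).
\end{equation*}
We claim that
\begin{equation}
T_u=u^n\|\Psi(x,\sqrt\lambda\,y)\|^2 .
\label{ident}
\end{equation}
Both sides come from bounded forms that are sesquilinear in $f$ and in $\psi$. Their polarized versions are $\bra f\Lambda_u(\ket\psi\bra{\psi'})\ket{f'}$ and $u^n\langle f\otimes\psi',\lambda^{\hat N}(f'\otimes\psi)\rangle$, where $\hat N$ counts the photons in the port $y$.

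Insert $f=e_\beta$, $f'=e_{\beta'}$, $\psi=e_\alpha$ and $\psi'=e_{\alpha'}$. Both expressions are holomorphic in $(\alpha,\beta')$ and antiholomorphic in $(\alpha',\beta)$. Both equal Eq.~(\ref{Tcoh}) when $\alpha'=\alpha$ and $\beta'=\beta$. Such functions are determined by their diagonal values, so Eq.~(\ref{ident}) follows by density.

Finally, $F_{r,s}(z)=\Psi(Az,Bz)$ is obtained from $\Psi(x,\sqrt\lambda y)$ by the contraction $z\mapsto(Az,Bz/\sqrt\lambda)$. If $\lambda=0$, then $B=0$ and we use $z\mapsto(Az,0)$.
\end{proof}

At $r=s=\lambda=0$, Lemma 2 shows that $C(\eta)$ is admissible, which recovers the PLOB bound. The improvement comes from the less noisy copies with $u>1-\eta$. They control $\Phi$ near $r=g$. For the low-loss case we also need the vector
\begin{equation}
\Xi_{\sigma,r}(y)=\int\overline{\psi(z)}\,f(\sqrt\sigma\,y+rz)\,d\gamma(z),
\end{equation}
defined for $\sigma\ge0$ and $\sigma+|r|^2\le1$.

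\begin{lemma}
Let $0<u<\min\{1,1/\tau\}$, $0\le\kappa<1$ and $|r-g|^2\le\kappa pq$. Put $m=-\ln[u(1-\kappa)]$.

(a) If $|s|^2\le q(1-\kappa)$, then $|\Phi(r,s)|^2\le e^{nm}T_u$.

(b) If $\sigma\le p(1-\kappa)$, then $\|\Xi_{\sigma,r}\|^2\le e^{nm}T_u$.
\end{lemma}

\begin{proof}
For every vector $\Theta(x,y)$, the Cauchy--Schwarz inequality gives
\begin{equation}
|\langle V_u\psi,f\otimes\Theta\rangle|^2\le T_u\|\Theta\|^2 .
\label{CS}
\end{equation}
On coherent states, Eq.~(\ref{V}) gives
\begin{equation}
\langle V_ue_\alpha,e_\beta\otimes\Theta\rangle
=u^{n/2}e^{g\bar\alpha\cdot\beta}\,
\Theta(\sqrt p\,\beta,\sqrt q\,\bar\alpha).
\label{pair}
\end{equation}

For (a), fix the function $\chi(z)=\psi(sz)$ and choose
\begin{equation}
\Theta=u^{-n/2}e^{(r-g)x\cdot y/\sqrt{pq}}\,\chi(y/\sqrt q).
\label{Theta}
\end{equation}
Integrating over $x$ and rescaling $y$, we find
\begin{align}
\|\Theta\|^2&\le u^{-n}\int e^{\kappa|y|^2}|\chi(y/\sqrt q)|^2d\gamma(y)\nonumber\\
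&=e^{nm}\big\|\psi\big(sy/\sqrt{q(1-\kappa)}\big)\big\|^2\le e^{nm}.
\end{align}
The right side of Eq.~(\ref{pair}) becomes $e^{r\bar\alpha\cdot\beta}\chi(\bar\alpha)=\langle e_\alpha,e_\beta(rz)\chi(z)\rangle$. With $\chi$ held fixed, this identity extends by density to $\langle V_u\psi,f\otimes\Theta\rangle=\Phi(r,s)$. Now apply Eq.~(\ref{CS}).

For (b), take a unit vector $\xi$ and put $\xi^*(y)=\overline{\xi(\bar y)}$. Replace $\chi(y/\sqrt q)$ in Eq.~(\ref{Theta}) by $\xi^*(\sqrt{\sigma/p}\,x)$. Integrating over $y$ first gives $\|\Theta\|^2\le e^{nm}$ in the same way. The right side of Eq.~(\ref{pair}) is now $e^{r\bar\alpha\cdot\beta}\xi^*(\sqrt\sigma\beta)$, which is the value of $\langle\xi,\Xi_{\sigma,r}\rangle$ for $f=e_\beta$ and $\psi=e_\alpha$. Extend by density, apply Eq.~(\ref{CS}) and maximize over $\xi$.
\end{proof}

\noindent\textbf{Combining the estimates.}
We carry the gain near $r=g$ back to the origin with two standard tools, harmonic measure \cite{Ransford} and analytic discs \cite{Poletsky}. For $0<\varrho<\zeta_0<1$, remove from the unit disc the hole
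\begin{equation}
\mathcal H=\{\zeta:\ |\zeta-\zeta_0|\le\varrho\,|1-\zeta_0\zeta|\}.
\end{equation}
The hole is a round disc that excludes $0$, and its points satisfy
\begin{equation}
|\zeta-\zeta_0|\le\varrho(1-\zeta_0^2)/(1-\varrho\zeta_0).
\label{size}
\end{equation}
The map $(\zeta-\zeta_0)/(1-\zeta_0\zeta)$ takes the remaining domain to an annulus. Hence the harmonic measure of $\partial\mathcal H$, seen from $0$, is
\begin{equation}
\omega=\ln\zeta_0/\ln\varrho .
\end{equation}

\begin{lemma}
Let $r(\zeta)$ and $s(\zeta)$ be holomorphic near the closed unit disc and vanish at $0$. Suppose that the conditions of Lemma 2 hold on the unit circle with a continuous function $\lambda(\zeta)<1$. Suppose also that those of Lemma 3(a) hold on $\mathcal H$ with fixed $u$ and $\kappa$. Then
\begin{equation}
R=C-\omega(C-m)+\int_0^{2\pi}\ln\frac1{1-\lambda(e^{i\theta})}\,\frac{d\theta}{2\pi}
\label{disc}
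\end{equation}
is admissible with $\nu=2$.
\end{lemma}

\begin{proof}
By the maximum principle, $(r,s)$ stays in the closed unit ball. So $\Phi(r(\zeta),s(\zeta))$ is holomorphic in the disc and continuous on its closure. Let $\Omega$ be the harmonic measure at $0$ of the disc with the hole removed.

At each boundary point, Lemma 2 or Lemma 3(a) gives $|\Phi|^2\le e^{n\ell(\zeta)}T_{u(\zeta)}$. Here $\ell=C-\ln(1-\lambda)$ on the circle and $\ell=m$ on $\partial\mathcal H$. Subharmonicity of $\ln|\Phi|$, followed by concavity of the logarithm, gives
\begin{equation}
\ln|\Phi(0,0)|^2\le n\int\ell\,d\Omega+\ln\int T_{u(\zeta)}\,d\Omega .
\end{equation}
On the circle, $\Omega$ has mass $1-\omega$, and it is dominated by $d\theta/2\pi$ by domain monotonicity. Thus $\int\ell\,d\Omega\le R$. Take for $\mu$ the distribution of $u(\zeta)$ under $\Omega$, which does not depend on $n$, $f$ or $\psi$.
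\end{proof}

\section{Performance}

We now prove Theorem 1 by exhibiting admissible numbers in three scenarios. By Lemma 1 we may take for $R(\eta)$ the smallest of those that apply.

\noindent\textbf{Arbitrary loss.}
Choose $A=\zeta$ and $B=0$, so that $\lambda=0$. Then
\begin{equation}
s=\sqrt{1-\eta}\,\zeta,\qquad r=\sqrt\tau\,s .
\label{straight}
\end{equation}
The strict inequalities $u<1$ and $u^2<1-\tau u$ hold at $u=1-\eta$. Fix a slightly larger $u$ for which they still hold and $\zeta_0=u/\sqrt{1-\eta}<1$. Then fix $\kappa>0$ so small that
\begin{equation}
u(1-\kappa)>1-\eta,\qquad u^2<q(1-\kappa).
\end{equation}
At $\zeta_0$ we have $r=g$ and $s=u$. The conditions of Lemma 3(a) therefore hold strictly on a small enough hole. Since $m<C$, Lemma 4 gives an admissible number below $C$.

The same $u$, $\kappa$, $\zeta_0$ and $\varrho$ work for all nearby $\eta$. So the gap can be kept above a positive constant on each compact subinterval of $(0,1)$. Together with Eqs.~(\ref{high}) and (\ref{low}), which cover the two ends and are proved next, this gives Eq.~(\ref{all}).

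\noindent\textbf{High loss.}
For small $\eta$, the hole in the preceding construction lies very close to the unit circle and has little weight. We move it inward by allowing $B\ne0$. Put
\begin{equation}
\zeta_0=1-\frac1{4L},\qquad \varrho=\sqrt\eta,\qquad u=1-\frac\eta L,
\end{equation}
and $h=1-\zeta_0^2=1/(2L)+O(L^{-2})$. Choose
\begin{equation}
A=\zeta_0\zeta,\qquad B=\frac{B_0\,\zeta}{1-\zeta_0\zeta},
\end{equation}
where $B_0$ is fixed by $r(\zeta_0)=g$. This condition reads $\sqrt\eta\,\zeta_0^2+\sqrt{1-\eta}\,B(\zeta_0)=\sqrt\tau\,u$, and gives
\begin{equation}
B(\zeta_0)=B_0\zeta_0/h=\sqrt\eta\,[h+O(\eta)].
\end{equation}

On the unit circle take $\lambda=|B|^2/h$, whose maximum is $O(\eta h)$. The circular mean of $|1-\zeta_0\zeta|^{-2}$ is $1/h$, so the mean of $\lambda$ is $B_0^2/h^2$. The integral in Eq.~(\ref{disc}) therefore equals
\begin{equation}
\frac{\eta}{4L^2}+O\Big(\frac\eta{L^3}\Big).
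\label{cost}
\end{equation}

On the hole, Eq.~(\ref{size}) gives $|\zeta-\zeta_0|=O(\sqrt\eta\,h)$. There both $B$ and $dB/d\zeta$ are $O(\sqrt\eta)$. Consequently
\begin{equation}
|r-g|=O(\eta h),\qquad |s|\le\zeta_0+O(\eta).
\end{equation}
Since $p=\eta/L$ and $q=1-O(\eta)$, we can take $\kappa=O(\eta/L)$. The condition $|s|^2\le q(1-\kappa)$ then holds for small $\eta$, and $m=O(\eta/L)$. Finally $\omega=1/(2L^2)+O(L^{-3})$, so
\begin{equation}
\omega(C-m)=\frac\eta{2L^2}+O\Big(\frac\eta{L^3}\Big).
\label{gain}
\end{equation}
Inserting Eqs.~(\ref{cost}) and (\ref{gain}) into Eq.~(\ref{disc}) proves Eq.~(\ref{high}).

\noindent\textbf{Low loss.}
For large $\tau$ the point $r=g$ is close to the origin, and the argument can be applied many times in succession. Let $\tau\ge8$ and put
\begin{equation}
J=\lfloor\tau/8\rfloor,\quad
\varrho=e^{-\sqrt{J\ln2}},\quad
u=\frac{1-\varrho}\tau,\quad \kappa=\varrho .
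\end{equation}
Then $\varrho<0.44$, $q=\varrho$, $p\ge7/8$ and $g^2\le1/\tau$.

Take $r=2g\zeta$ and $\zeta_0=1/2$, so that $\omega=\ln2/\ln(1/\varrho)$. On the hole, Eq.~(\ref{size}) gives $|r-g|\le2g\varrho$, and hence
\begin{equation}
|r-g|^2\le4\varrho^2/\tau\le\kappa pq .
\end{equation}
Set $\sigma_j=4g^2j$ for $0\le j\le J$. These numbers satisfy $\sigma_j\le(1-\varrho)^2/2\le p(1-\kappa)$. So Lemma 3(b) applies to each $\sigma_j$, with $m=\ln\tau-2\ln(1-\varrho)$.

Define the nondecreasing function $\varphi(\sigma)=\|f(\sqrt\sigma z)\|^2$ and put $w=|\psi(0)|^2$. The Cauchy--Schwarz inequality gives $\|\Xi_{\sigma,r}\|^2\le\varphi(\sigma+|r|^2)$, while $\|\Xi_{\sigma,0}\|^2=w\varphi(\sigma)$. The vector $\Xi_{\sigma,r}$ is holomorphic in $r$, so the logarithm of its norm is subharmonic. Averaging over the harmonic measure, we obtain for $j<J$
\begin{equation}
w\,\varphi(\sigma_j)\le\varphi(\sigma_{j+1})^{1-\omega}\,(e^{nm}T_u)^\omega .
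\label{step}
\end{equation}
The last term of the sequence is controlled by Lemma 2. With $(r,s)=(2^{-1/2},0)$ and $\lambda=(1-\eta)/(2-\eta)$, that lemma gives
\begin{equation}
w\,\varphi(\sigma_J)\le w\,\varphi(1/2)\le(\tau+2)^n\,T_{1/(\tau+2)} .
\end{equation}

Put $\vartheta=(1-\omega)^J$, so that $\vartheta\le e^{-\omega J}=\varrho$. Iterating Eq.~(\ref{step}) from $\varphi(0)=|f(0)|^2$ yields
\begin{equation}
w^{1/\omega}|f(0)|^2\le
\big[(\tau+2)^nT_{1/(\tau+2)}\big]^\vartheta\big[e^{nm}T_u\big]^{1-\vartheta}.
\end{equation}
Here we used $w\le1$ and the fact that the accumulated exponent of $w$ is $(1-\vartheta)/\omega+\vartheta\le1/\omega$. By the inequality of arithmetic and geometric means, the number
\begin{align}
R&=(1-\vartheta)m+\vartheta\ln(\tau+2)\nonumber\\
&\le\ln\tau-2\ln(1-\varrho)+2\varrho/\tau
\end{align}
is admissible with $\nu=1/\omega$. For $\varrho<0.44$ we have $-2\ln(1-\varrho)\le2.7\varrho$. Thus $R\le\ln\tau+3\varrho$, which is Eq.~(\ref{low}). This completes the proof of Theorem 1.

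\noindent\textbf{A 25 km link.}
The fiber of Ref.~\cite{Wang} has 5 dB of loss. Thus $\eta=10^{-1/2}$, $\tau\approx0.4625$ and $C\approx0.3801$. Use Eq.~(\ref{straight}) with
\begin{equation}
\zeta_0=0.9,\quad\varrho=0.38,\quad u=0.76,\quad\kappa=0.035 .
\end{equation}
The hole meets the real axis between the points $(\zeta_0\pm\varrho)/(1\pm\varrho\zeta_0)$. In the variable $s$ it is therefore a disc whose real diameter lies in $[0.653,0.789]$. The conditions of Lemma 3(a) hold because
\begin{align}
\tau\,(0.107)^2&<0.0053<\kappa pq,\nonumber\\
(0.789)^2&<0.623<q(1-\kappa).
\end{align}
We have $\omega>0.108$ and $m<0.3101$, so
\begin{equation}
K(10^{-1/2})<C-0.0075 .
\label{25}
\end{equation}
The limit drops from $0.548$ to below $0.538$ bits per mode. These parameters were chosen for easy checking and are not optimized.

\section{Discussion}

Theorem 1 applies directly to multiplexed systems. A comb with $N$ lines, each carrying $\Gamma$ modes per second, has an asymptotic SKR of at most $N\Gamma R(\eta)$ nats per second. Passive linear crosstalk and unequal line losses are covered by taking $\eta$ to be the squared operator norm of the amplitude transfer matrix, since Bob could apply the remaining mixing and loss himself. Several receivers can be merged into one, which bounds their total key. Likewise, merging the relay with Bob covers twin-field systems such as that of Ref.~\cite{Dong}, with $\eta$ the transmittance of Alice's arm.

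The theorem also establishes an advantage of nonclassical light over all coherent-state protocols. A two-mode squeezed vacuum with $\bar n$ transmitted photons per mode achieves $H(\bar n)-H((1-\eta)\bar n)$, where $H(x)=(x+1)\ln(x+1)-x\ln x$ \cite{RCI,Falco}. This rate falls short of $C$ by
\begin{equation}
\int_{(1-\eta)\bar n}^{\bar n}\Big[\frac1x-\ln\Big(1+\frac1x\Big)\Big]dx\le\frac\tau{2\bar n}.
\end{equation}
At every loss, a squeezed source of finite energy thus outperforms laser sources of unlimited power. By Eq.~(\ref{25}), $\bar n=31$ suffices at 25 km. By Eq.~(\ref{high}), $\bar n=(2+o(1))L^2$ suffices at high loss.

The method has several antecedents. The comparison of real and ideal keys by a binary test follows the spirit of Ref.~\cite{WTB}. The balance between Eqs.~(\ref{cost}) and (\ref{gain}) was suggested by bounds on the order of vanishing at $1$ of polynomials with bounded coefficients \cite{BEK}. Harmonic measure has recently appeared in converse arguments for other problems, namely the distillation of noisy Bell pairs \cite{Barber} and encoding over thermal-loss channels \cite{Thermal}. The new elements here are inequality (\ref{adm}) with $R<C$ and its conversion into a bound on interactive key distribution.

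The result has limits. Its numerical gain at fiber distances is modest, about 2\% at 25 km with the parameters above. We have not determined $K(\eta)$ at intermediate or high loss, and we do not claim that the order $L^{-2}$ is optimal. The emitted light must be a classical mixture of coherent states, which is the usual model for attenuated comb lines. Schemes that use the quantum correlations generated in the resonator, or that send quantum signals in both directions, lie outside the theorem.

\section{Conclusion}

We have proved that QKD with coherent states stays strictly below the repeaterless capacity at every loss, however the comb lines are modulated and detected. The bound holds for interactive protocols and for every fixed error below one. At low loss it shows that direct reconciliation is optimal to all orders in the loss. A soliton comb multiplies the number of available modes, but reaching the full capacity of each mode requires a nonclassical source.

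\end{document}
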